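# Exponentially many deformation inequivalent diffeomorphic real structures on simply connected surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the real Dif = Def problem has a negative answer for simply connected surfaces. For infinitely many values of $K^2$ we construct more than $2^{K^2/4000}$ simply connected real surfaces of general type which lie in one complex deformation class and are equivariantly diffeomorphic, but are pairwise inequivalent under real deformations. They are even equivariantly symplectomorphic with respect to their Kähler–Einstein forms.

## 1. Introduction

For many classes of real algebraic surfaces, the topology of complex conjugation determines the surface up to deformation. The purpose of this paper is to show how badly this principle can fail, even when there is no fundamental group.

We first fix the terminology. A *real surface* is a compact connected complex surface $X$ with an antiholomorphic involution $c$, whose fixed point set is denoted by $X_{\mathbb R}$. A *real deformation* is a proper holomorphic submersion $W\to\Delta$ onto a disc, together with an antiholomorphic involution of $W$ covering the conjugation of $\Delta$. Its fibers over real points are real surfaces. Such families and equivariant isomorphisms generate *real deformation equivalence*.

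Equivalent real surfaces are deformation equivalent over $\mathbb C$ and equivariantly diffeomorphic. Following Degtyarev and Kharlamov [DK], a real surface is called *quasi-simple* if these two conditions characterize its real deformation class. The real Dif = Def problem asks which surfaces are quasi-simple.

Rational surfaces [DK], minimal ruled surfaces [W], and minimal Kähler surfaces of Kodaira dimension zero [DIK], [CF] are quasi-simple. The survey [Kh] describes these results and poses the problem of finding deformation invariants not determined by the smooth involution.

The first counterexamples are due to Kharlamov and Kulikov [KK]. They are Campedelli surfaces, with $K^2=2$ and fundamental group $(\mathbb Z/2)^3$, and so they fall into finitely many real deformation classes. To our knowledge, the literature leaves two questions unanswered.

*Is every simply connected real surface quasi-simple? Is there a universal bound on the number of real deformation classes with a given complex deformation class and a given smooth type of the involution?*

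We answer both in the negative.

**Theorem 1.1.** *Let $n=2^k$ with $k\ge1$. There exist at least $3\cdot5^{n^2/4}$ simply connected real surfaces with ample canonical class and $K^2=4(21n-1)^2$ such that:*

1. *they are deformation equivalent over $\mathbb C$;*
2. *they are equivariantly diffeomorphic;*
3. *no two of them are real deformation equivalent.*

*In particular, their number exceeds $2^{K^2/4000}$.*

The diffeomorphisms can be chosen to preserve the Kähler–Einstein forms (Corollary 4.1). The deformations in (3) are arbitrary: they need not preserve an embedding, and their fibers may contain $(-2)$-curves.

The examples are double covers of double planes. The upper covering involution $\sigma$ survives every deformation, and its action on the components of $X_{\mathbb R}$ is a real deformation invariant (Section 3). Locally, however, nothing forces this symmetry. A nonholomorphic perturbation turns two real spheres, each preserved by $\sigma$, into two spheres exchanged by $\sigma$ (Section 2). We do this independently at $2n^2$ places, which are arranged in a tree by a system of nested annuli.

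**Remarks.** Over $\mathbb C$, the first counterexamples to Dif = Def for surfaces were found by Manetti [M2], and the first simply connected ones by Catanese and Wajnryb [CW]. The latter also use perturbations of bidouble covers which cannot be made holomorphic globally.

The stability of iterated double covers under deformations in the large is due to Manetti [M1]. The Appendix proves the case we need, following his strategy of extending the involutions to the limit. The local smoothing of singular points is in the spirit of Viro [V]. Trees of nested ovals were used to count real plane curves by Orevkov and Kharlamov [OK].

## 2. The examples

Throughout, $a$ and $b$ are **even** integers with $b\ge4$ and $a>2b$. Let $V$ be the total space of $\mathcal O(b)\oplus\mathcal O(a)$ over $\mathbb P^2$, with fiber coordinates $w,z$ and its standard real structure.

A *surface of type $(a,b)$* is the minimal resolution $X$ of a surface $\bar X\subset V$ which has at most rational double points and is given by
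$$
w^2=G,\qquad z^2=F+w\Psi . \tag{1}
$$
Here $G,F,\Psi$ are ternary forms of degrees $2b$, $2a$, $2a-b$.

Let $\pi:X\to\mathbb P^2$ be the projection, and put $H=\pi^*\mathcal O(1)$ and $r=a+b-3$. Then
$$
K_X=rH,\qquad K_X^2=4r^2.
$$
Thus $X$ is minimal of general type and $\bar X$ is its canonical model.

The parameter space of (1) is irreducible. By simultaneous resolution of rational double points, all surfaces of type $(a,b)$ are therefore deformation equivalent.

They are also simply connected. Indeed, if $\bar X$ is nonsingular, then (1) defines a weighted homogeneous isolated complete intersection singularity of dimension three in $\mathbb C^5$. The complement of its vertex is simply connected by Hamm's theorem [H], and it is a $\mathbb C^*$-bundle over $X$.

In the rest of this section,
$$
n=2^k,\qquad b=7n,\qquad a=14n+2 .
$$

**A tree of annuli.** Consider the map
$$
\Phi:\mathbb R^2\to\mathbb R^2,\qquad \Phi(x,y)=(x^2-10,\ y^2-10),
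$$
and let $D(s)$ be the closed disc of radius $s$ about the origin. The preimage of $D(8)$ lies in $D(6)$. It has four components, one in each quadrant, and each is mapped diffeomorphically onto $D(8)$.

Let $A$ be the closed annulus between the radii $7$ and $8$. For $0\le j\le k$, the set $\Phi^{-j}(A)$ consists of $4^j$ annuli, which we call the *annuli of level $j$*. All these annuli are disjoint, and each annulus of level $j<k$ encloses exactly four of level $j+1$. They are thus the vertices of the complete rooted $4$-ary tree $\mathcal T_k$ of depth $k$.

Write $\Phi^k=(u,v)$ for the $k$-th iterate, and put
$$
\lambda=\prod_{j=0}^k\bigl(|\Phi^j|^2-49\bigr)\bigl(|\Phi^j|^2-64\bigr),
\qquad f=u^2+v^2-1 ,
$$
where $|\cdot|^2$ is the sum of the squares of the two coordinates. We homogenize $\lambda,f,v$ to forms of degrees $8n-4$, $2n$, $n$.

On $\mathbb{RP}^2$, both $\lambda$ and $f$ vanish transversally. The set $\{\lambda\le0\}$ is the union of the annuli. The set $\{f\le0\}$ consists of $n^2$ discs, one enclosed by each annulus of level $k$, and $\lambda>0$ on these discs.

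The common zeros of $f$ and $v$ in the complex projective plane form the set
$$
\Sigma=\{u=\pm1,\ v=0\}.
$$
This is a rectangular grid of $2n\times n$ real points, two on the boundary of each of the $n^2$ discs. At each of them $(f,v)$ is a system of local coordinates.

All the forms entering our equations have even degree, which allows the following convention. Put $q=x_0^2+x_1^2+x_2^2$. In a sum of forms, each term is multiplied by the power of $q$ that gives it the required degree. Near $\mathbb{RP}^2$ we divide by powers of $q$ and regard forms, as well as $z$ and $w$, as functions.

**A singular surface.** Define real forms of degrees $2a$ and $2b$ by
$$
F=f+F',\qquad G_0=-\lambda\,(f^2+v^4)+G' .
$$
Here $F'$ and $G'$ are sufficiently small general real forms of these degrees in the ideals $(f^2,v^3)$ and $(f^3,v^5)$, respectively.

The two linear systems have no base points outside $\Sigma$. By Bertini's theorem, the curves $F=0$ and $G_0=0$ are nonsingular and transversal outside $\Sigma$. The first curve is also nonsingular at $\Sigma$, where $dF=df$. Hence
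$$
Z=\{z^2=F\}
$$
is a nonsingular real surface. We regard $\Sigma$ as a subset of $Z$. The curve $G_0=0$ on $Z$ is nonsingular outside $\Sigma$.

At a point $p\in\Sigma$, the functions $(z,v)$ are real local coordinates on $Z$, and
$$
f=z^2+O(3),\qquad G_0=-\lambda(p)(z^4+v^4)+O(5). \tag{2}
$$

On $\mathbb{RP}^2$, the function $|G'|$ is bounded by a small multiple of $f^2+v^4$. Therefore $\{G_0\ge0\}$ consists of the points of $\Sigma$ and of a small perturbation of our annuli. On these annuli $F>0$.

**The local model.** For $\theta\in[0,\pi/2]$ put
$$
h_\theta(z,v,\varepsilon)=-z^4-v^4+2\varepsilon^2(v\cos\theta+z\sin\theta)^2-\tfrac12\varepsilon^4 .
$$

**Lemma 2.1.** *For every $\theta\in[0,\pi/2]$, the curve $h_\theta(z,v,1)=0$ in $\mathbb C^2$ is nonsingular.*

*Proof.* Put $s=v\cos\theta+z\sin\theta$. At a critical point,
$$
v^3=s\cos\theta,\qquad z^3=s\sin\theta .
$$
Thus $v^4+z^4=s^2$, and the critical value is $s^2-\frac12$.

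If this value is zero, then $s$ is real. Extracting cube roots and substituting in the definition of $s$, we get
$$
\alpha\cos^{4/3}\theta+\beta\sin^{4/3}\theta=2^{-1/3}
$$
for some cube roots of unity $\alpha,\beta$. If one summand is not real, then neither is the other, and the sum has negative real part. If both are real, the sum equals $\cos^{4/3}\theta+\sin^{4/3}\theta\ge1$. Both cases are impossible. ∎

At the two ends of the interval, the real region $h_\theta(z,v,1)\ge0$ is
$$
z^4+(v^2-1)^2\le\tfrac12\quad(\theta=0),\qquad
v^4+(z^2-1)^2\le\tfrac12\quad(\theta=\pi/2). \tag{3}
$$
Each region consists of two discs. The reflection $z\mapsto-z$ preserves each disc of the first region and exchanges the discs of the second.

**The smoothings.** For each $p\in\Sigma$, choose a real form $e_p$ of degree $3n-2$ which equals $1$ at $p$ and vanishes on $\Sigma\setminus\{p\}$. A multiple of the product of the grid lines missing $p$ will do. Choose also a smooth, real valued, conjugation invariant function $\chi_p$ on $Z$, equal to $1$ near $p$ and supported in a small neighborhood of $p$.

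For $\boldsymbol\theta=(\theta_p)\in[0,\pi/2]^\Sigma$ define
$$
\begin{aligned}
G_{\varepsilon,\boldsymbol\theta}=G_0
&+\sum_{p}\lambda(p)\,e_p\left(2\varepsilon^2v^2\cos^2\theta_p+2\varepsilon^2f\sin^2\theta_p-\tfrac12\varepsilon^4\right)\\
&+4\varepsilon^2\sum_p\lambda(p)\,\chi_p\,vz\,\sin\theta_p\cos\theta_p .
\end{aligned} \tag{4}
$$
This is a smooth section of the pull-back of $\mathcal O(2b)$ to $Z$, compatible with conjugation. By (2), near $p$ it is holomorphic in $(z,v,\varepsilon)$ and
$$
G_{\varepsilon,\boldsymbol\theta}=\lambda(p)\,h_{\theta_p}(z,v,\varepsilon)+O(5), \tag{5}
$$
uniformly in $\boldsymbol\theta$. Put
$$
X_{\boldsymbol\theta}=\{z^2=F,\ w^2=G_{\varepsilon,\boldsymbol\theta}\}\subset V .
$$

Call $\boldsymbol\theta$ a *vertex* if every $\theta_p$ is $0$ or $\pi/2$. At a vertex the second sum in (4) vanishes, so $G_{\varepsilon,\boldsymbol\theta}$ is a real ternary form.

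A real quasi-projective embedding of $V$ gives a Kähler form $\Omega$ on $V$ with $c^*\Omega=-\Omega$. Since $V$ retracts onto $\mathbb P^2$, we can scale $\Omega$ so that its class is the pull-back of $c_1(\mathcal O(r))$.

**Proposition 2.2.** *For sufficiently small $\varepsilon>0$, the $X_{\boldsymbol\theta}$ form a smooth family of compact, conjugation invariant, symplectic submanifolds of $(V,\Omega)$. They are all equivariantly symplectomorphic. At the vertices they are real surfaces of type $(a,b)$ with ample canonical class.*

*Proof.* Put $\delta^2=|z|^2+|v|^2+\varepsilon^2$. On the set $\delta=1$, $\varepsilon\ge0$, the polynomial $h_\theta$ and its differential in $(z,v)$ have no common zero. For $\varepsilon>0$ this follows from Lemma 2.1, and for $\varepsilon=0$ it is clear. By compactness and homogeneity,
$$
|h_\theta|+\delta\,|d_{z,v}h_\theta|\ge C\delta^4
$$
with $C>0$ independent of $\theta$.

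The remainder in (5) contributes only $O(\delta^5)$ to this expression. So there is a fixed neighborhood $U$ of $\Sigma$ in $Z$ on which, for all small $\varepsilon>0$, the section $G_{\varepsilon,\boldsymbol\theta}$ is holomorphic and vanishes transversally. Over $U$, the set $X_{\boldsymbol\theta}$ is a complex submanifold.

Outside a smaller neighborhood of $\Sigma$, the equation $w^2=G_0$ cuts out a complex submanifold transversally. As $\varepsilon\to0$, the section $G_{\varepsilon,\boldsymbol\theta}$ tends to $G_0$ in $C^1$, uniformly in $\boldsymbol\theta$. Hence over this compact set $X_{\boldsymbol\theta}$ is also cut out transversally and is symplectic. This proves the first assertion.

Take a smooth path in $[0,\pi/2]^\Sigma$ and pull $\Omega$ back to the five-dimensional total space of the family over it. The resulting closed form is nondegenerate on the fibers. Its kernel is a conjugation invariant line field transversal to the fibers. Transport along this line field is an equivariant symplectomorphism.

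Finally, at a vertex $X_{\boldsymbol\theta}$ is a nonsingular surface of the form (1). The map $\pi$ is then finite, so $K=rH$ is ample. ∎

At a vertex, let $\sigma$ be the involution $z\mapsto-z$ of $X_{\boldsymbol\theta}$.

**Proposition 2.3.** *For sufficiently small $\varepsilon>0$ and every vertex $\boldsymbol\theta$, the real part of $X_{\boldsymbol\theta}$ consists of the following components:*

1. *for each annulus of $\mathcal T_k$, two tori exchanged by $\sigma$, each projecting onto a small perturbation of the annulus as its double;*
2. *for each $p\in\Sigma$, two spheres projecting into a small neighborhood of $p$. Each is preserved by $\sigma$ if $\theta_p=0$, and they are exchanged if $\theta_p=\pi/2$.*

*Proof.* The real part is the double of the region $\{G_{\varepsilon,\boldsymbol\theta}\ge0\}\subset Z_{\mathbb R}$ along its boundary.

Away from $\Sigma$, this region is the preimage of slightly perturbed annuli. Since $F>0$ there, each annulus has two disjoint lifts, given by $z>0$ and $z<0$. Their doubles are the tori.

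Near $p$, formula (5) gives constants $M,\delta_0>0$ such that $G_{\varepsilon,\boldsymbol\theta}<0$ at the real points with $M\varepsilon\le|(z,v)|\le\delta_0$. On the disc $|(z,v)|\le M$ we have
$$
\varepsilon^{-4}G_{\varepsilon,\boldsymbol\theta}(\varepsilon z,\varepsilon v)\longrightarrow\lambda(p)\,h_{\theta_p}(z,v,1)
$$
in $C^1$, and zero is a regular value of the limit. After rescaling, the region is therefore a small $\sigma$-invariant perturbation of the corresponding pair of discs in (3). Their doubles are the spheres. ∎

From now on we fix an $\varepsilon$ for which both propositions hold.

## 3. Deformation invariants

We begin with a statement over $\mathbb C$, which is proved in the Appendix.

**Proposition 3.1** (cf. [M1]). *Every surface deformation equivalent to a surface of type $(a,b)$ is of type $(a,b)$.*

Let $X$ be of type $(a,b)$. The projection $\pi$ factors as
$$
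X\longrightarrow\bar X\xrightarrow{\ \rho\ }Y=\{w^2=G\}\longrightarrow\mathbb P^2 .
$$
Denote by $\sigma$ the covering involution of $\rho$, and also its lift to $X$. Denote by $\iota$ the covering involution of $Y\to\mathbb P^2$.

This tower is intrinsic. Since $X$ is simply connected, $H$ is the only line bundle with $rH=K_X$. If $S_d$ is the space of ternary forms of degree $d$, then
$$
H^0(X,dH)=S_d\oplus wS_{d-b}\oplus zS_{d-a}\oplus wzS_{d-a-b}. \tag{6}
$$
Thus $|H|$ defines $\pi$, and $|bH|$ defines the map $X\to Y$. In particular, every real structure on $X$ descends to $\bar X$, $Y$ and $\mathbb P^2$, and commutes with $\sigma$ and $\iota$. The real structure on $\mathbb P^2$ is standard in suitable coordinates.

In the rest of this section, $X$ is a real surface of type $(a,b)$ with $X_{\mathbb R}$ orientable. Call a component $R$ of $X_{\mathbb R}$ *paired* if $\sigma R\ne R$.

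**Lemma 3.2.** *If $R$ is paired and $R'$ is a component other than $R$ and $\sigma R$, then $\pi(R)\cap\pi(R')=\varnothing$.*

*Proof.* We first show that distinct components of $X_{\mathbb R}$ have disjoint images in $\bar X$. An exceptional fiber of $X\to\bar X$ is a tree of smooth rational curves. Two distinct real points in it are joined by a unique shortest chain of these curves. By uniqueness, $c$ preserves each curve of the chain and fixes its nodes. Each of these curves has real points, so its real part is a circle. The two points therefore lie in the same component of $X_{\mathbb R}$.

The images of the components cover $\bar X_{\mathbb R}$ up to finitely many points. Hence the image $\bar R$ of $R$ is open and closed in $\bar X_{\mathbb R}$, and it is disjoint from $\sigma\bar R$.

It follows that $\rho$ is a local isomorphism along $\bar R$. So $T=\rho(\bar R)$ is open in $Y_{\mathbb R}$. Being compact and connected, it is a component of $Y_{\mathbb R}$. Its full preimage is $\bar R\cup\sigma\bar R$.

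Suppose that $\iota T\ne T$. Then $Y\to\mathbb P^2$ is injective on $T$ and is a local isomorphism along $T$. In particular, $\bar X$ is nonsingular along $\bar R$. Thus $\pi$ maps $R$ homeomorphically onto an open and closed subset of $\mathbb{RP}^2$, which contradicts orientability.

Therefore $\iota T=T$, and the full preimage of $\pi(R)$ in $\bar X$ is $\bar R\cup\sigma\bar R$. The image of $R'$ misses this set. ∎

For $R$ and $R'$ as in the lemma, say that $R$ *surrounds* $R'$ if, for $x\in R'$, the homomorphism
$$
\pi_*:H_1(R;\mathbb Z)\longrightarrow H_1\bigl(\mathbb{RP}^2\setminus\{\pi(x)\};\mathbb Z\bigr)\cong\mathbb Z \tag{7}
$$
is nonzero.

This condition is unchanged by small perturbations of the map $\pi|_R$ and of the deleted point. To see this, replace the point by a small disc about it which misses $\pi(R)$. In particular, the condition does not depend on $x\in R'$.

**Proposition 3.3.** *The bijection between the sets of real components given by a real deformation commutes with $\sigma$ and preserves the relation of surrounding.*

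*Proof.* Let $\varphi:W\to\Delta$ be a real deformation of $X=X_0$. It suffices to treat real $t$ close to $0$, so we may shrink $\Delta$. All the fibers $X_t$ are of type $(a,b)$ by Proposition 3.1. Write $R_t$ for the component of $(X_t)_{\mathbb R}$ which continues $R$.

The manifold $W$ is simply connected, and $c_1(K_W)$ is divisible by $r$. By the Kummer sequence, $K_W$ has an $r$-th root $\mathcal H$, unique up to isomorphism. It restricts to $H$ on every fiber.

By (6) and Grauert's theorem, $\varphi_*\mathcal H$ and $\varphi_*\mathcal H^b$ are locally free and commute with base change. The maps $\pi_t$ therefore form a holomorphic map from $W$ to a $\mathbb P^2$-bundle over $\Delta$. By the uniqueness of $\mathcal H$, this bundle inherits a real structure for which the map is equivariant. Trivializing its real part over the real interval, we obtain a continuous family of maps
$$
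\pi_t:(X_t)_{\mathbb R}\to\mathbb{RP}^2 .
$$

Let $R$ be any component. It is totally real, so it is not contained in a complex curve. Hence we can choose $x\in R$ such that $\pi$ is an unramified four-sheeted covering over a neighborhood of $\pi(x)$. The four sheets persist for small $t$.

Choose a linear form $l$ which does not vanish at $\pi(x)$. The function $w/l^b$ takes different values on the two $\sigma$-orbits in the fiber through $x$. Extend $w$ and $l^b$ to sections of $\mathcal H^b$. Their ratio is $\sigma_t$-invariant on $X_t$, since the map given by $|bH|$ is.

Consequently, $\sigma_t$ pairs the four sheets in the same way as $\sigma$. If $x_t\in R_t$ tends to $x$, then $\sigma_tx_t$ tends to $\sigma x$. Thus $\sigma_tR_t=(\sigma R)_t$ for small real $t$.

The second assertion now follows from the continuity of $\pi_t$ and the stability of condition (7). ∎

## 4. Applications

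**A. The number of real deformation classes.**

*Proof of Theorem 1.1.* Consider the surfaces $X_{\boldsymbol\theta}$ for all vertices $\boldsymbol\theta$. They are of type $(14n+2,\,7n)$. Hence they are simply connected, deformation equivalent over $\mathbb C$, and have $K^2=4(21n-1)^2$. By Proposition 2.2, they have ample canonical class and are equivariantly diffeomorphic.

Their real parts consist of spheres and tori, so Section 3 applies to them and to all their real deformations.

In $X_{\boldsymbol\theta}$, a torus surrounds a component $R'$ exactly when the corresponding annulus encloses $\pi(R')$. Indeed, the core of the annulus represents twice a generator of the group in (7) if the deleted point is inside it, and zero otherwise. Thus the $\sigma$-orbits of tori, ordered by surrounding, form the rooted tree $\mathcal T_k$.

Give each leaf of this tree a *weight*: half the number of $\sigma$-invariant spheres which it surrounds. By Proposition 2.3, this is the number of points $p\in\Sigma$ enclosed by the leaf for which $\theta_p=0$. Each leaf encloses two points of $\Sigma$, so every assignment of weights $0,1,2$ to the leaves occurs.

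By Proposition 3.3, real deformation equivalent surfaces have isomorphic weighted rooted trees. Let $N_k$ be the number of isomorphism classes of such trees of depth $k$. A tree of depth $k+1$ is an unordered collection of four trees of depth $k$, with repetitions allowed. Hence
$$
N_0=3,\qquad N_{k+1}=\binom{N_k+3}{4}.
$$
We get $N_1=15$ and
$$
\frac{N_{k+1}}3\ge\frac{N_k^4}{72}\ge\Bigl(\frac{N_k}3\Bigr)^4 .
$$
It follows that $N_k\ge3\cdot5^{4^{k-1}}=3\cdot5^{n^2/4}$. Since $K^2<1764\,n^2$, we have
$$
N_k>2^{n^2/2}>2^{K^2/4000}.\qquad∎
$$

The first case, $k=1$, already gives fifteen real deformation classes with $K^2=6724$.

**B. Real symplectic structures.**

By the Aubin–Yau theorem, a surface with ample canonical class has a unique Kähler–Einstein form $\omega$ in the class $c_1(K)$. By uniqueness, every real structure satisfies $c^*\omega=-\omega$. This additional structure does not distinguish our examples.

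**Corollary 4.1.** *The surfaces of Theorem 1.1, equipped with their Kähler–Einstein forms, are equivariantly symplectomorphic.*

*Proof.* On each surface, $\omega$ and the restriction of $\Omega$ are cohomologous anti-invariant Kähler forms. The segment between them consists of such forms, and their difference has an anti-invariant primitive. Moser's argument therefore gives an equivariant isotopy between them. It remains to apply Proposition 2.2. ∎

## Appendix. Deformations of surfaces of type $(a,b)$

Here we prove Proposition 3.1. Let $O=\mathbb C[[t]]$, and let $\eta$ be the generic point of $\operatorname{Spec}O$. A *family of canonical models* is a flat projective $O$-scheme whose geometric fibers are integral normal surfaces with at most rational double points and ample canonical class. We use the standard separatedness property: every automorphism of the generic fiber extends to the family.

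The evenness of $a$ and $b$ enters through the following lemma.

**Lemma 5.1.** *Let $\mathcal X$ be a family of canonical models and $\mathcal H$ an ample line bundle on it. Suppose that $\rho:\mathcal X_\eta\to Y_\eta$ is a flat double cover and that, for a line bundle $L$ on $Y_\eta$ and an even integer $e$,*
$$
\mathcal H_\eta\cong\rho^*L,\qquad \rho_*\mathcal O\cong\mathcal O\oplus L^{-e},
$$
*where the summands are the eigensheaves of the covering involution.*

*Then $\rho$ extends to a flat double cover $\mathcal X\to\mathcal Y$ of flat projective $O$-schemes, and $L$ extends to an ample line bundle satisfying the same relations. The special fiber $Y_0$ is integral and normal, with at most rational double points.*

*Proof.* Extend the covering involution to $\mathcal X$ and let $\mathcal Y$ be the quotient. It is normal, and flat and projective over $O$. Taking invariants commutes with base change, so $Y_0$ is the quotient of $X_0$. In particular, $Y_0$ is integral and normal, with rational singularities.

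The special fibers of $\mathcal X$ and $\mathcal Y$ are prime principal divisors. Hence a reflexive sheaf of rank one on either scheme is determined, up to isomorphism, by its restriction to the generic fiber.

Write $\rho_*\mathcal O_{\mathcal X}=\mathcal O_{\mathcal Y}\oplus\mathcal M$, where $\mathcal M$ is reflexive of rank one. The norm $\operatorname{Nm}\mathcal H$ is a line bundle on the normal scheme $\mathcal Y$, and its generic restriction is $L^2$. Therefore
$$
\mathcal M\cong(\operatorname{Nm}\mathcal H)^{-e/2}.
$$
So $\mathcal M$ is invertible, and $\rho$ is flat.

Let $\mathcal L$ be the reflexive extension of $L$. By flatness $\rho^*\mathcal L$ is reflexive, and so it is isomorphic to $\mathcal H$. By faithful flatness $\mathcal L$ is invertible. It is ample, and $\mathcal M\cong\mathcal L^{-e}$.

Finally, $Y_0$ is Gorenstein, because it is flatly covered by the Gorenstein surface $X_0$. Rational Gorenstein surface singularities are rational double points. ∎

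*Proof of Proposition 3.1.* The deformation classes of minimal surfaces of general type are the connected components of Gieseker's moduli space of canonical models (see [G], [BHPV]). The surfaces of type $(a,b)$ form a constructible subset of one component. We must show that this subset is open and closed.

It suffices to consider a family $\mathcal X$ of canonical models in this component, and to prove that its special fiber $X_0$ has the form (1) if and only if its geometric generic fiber does. Finite base changes are allowed.

The minimal resolution of $X_0$ is simply connected, and its canonical class is divisible by $r$. The $r$-th root has degree zero on the $(-2)$-curves, so it descends to a line bundle $H$ on $X_0$.

The obstructions to lifting $H$ lie in $H^2(\mathcal O_{X_0})$. They are killed by $r$, since the canonical bundle lifts and lifts are unique ($H^1(\mathcal O_{X_0})=0$). Thus they vanish, and $H$ extends to an ample line bundle $\mathcal H$ with $\mathcal H^r\cong\omega_{\mathcal X/O}$.

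*From the special fiber to the generic one.* Suppose that $X_0$ has the form (1). The direct image of $\mathcal O_{X_0}$ on $\mathbb P^2$ is a sum of line bundles, so $H^1(X_0,H^d)=0$ for all $d$. Hence the sections $x_0,x_1,x_2,w,z$ lift to $\mathcal X$.

By Nakayama's lemma and flatness, $1,w,z,wz$ is a basis of $\bigoplus_dH^0(\mathcal X,\mathcal H^d)$ over $O[x_0,x_1,x_2]$. Express $w^2$ and $z^2$ in this basis. Since $2b<a$, the expression for $w^2$ does not involve $z$. Completing the square, first in $w$ and then in $z$, gives equations (1) over $O$.

*From the generic fiber to the special one.* After a finite base change, suppose that $\mathcal X_\eta$ has the form (1). Both $\mathcal H_\eta$ and $\mathcal O(1)$ are $r$-th roots of the canonical bundle. They coincide, because surfaces of type $(a,b)$ have torsion-free Picard group.

Apply Lemma 5.1 with $e=a$. We get a flat double cover $\mathcal X\to\mathcal Y$ and an ample line bundle $\mathcal L$. The bundles $\omega_{\mathcal Y/O}$ and $\mathcal L^{b-3}$ agree on the generic fiber, and hence everywhere. Since $b\ge4$, the scheme $\mathcal Y$ is again a family of canonical models.

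Apply the lemma to $\mathcal Y$ with $e=b$. We get a flat double cover $\mathcal Y\to\mathcal P$ and an ample line bundle $\mathcal A$ on $\mathcal P$, with generic fiber $(\mathbb P^2,\mathcal O(1))$. On the integral special fiber $P_0$, flatness and semicontinuity give
$$
\mathcal A_0^2=1,\qquad h^0(P_0,\mathcal A_0)\ge3 .
$$
By the theorem of Kobayashi and Ochiai [KO], an integral projective surface with an ample line bundle satisfying these two conditions is $(\mathbb P^2,\mathcal O(1))$.

Thus $X_0\to Y_0\to\mathbb P^2$ is a tower of flat double covers whose anti-invariant summands are $\mathcal O_{Y_0}(-a)$ and $\mathcal O_{\mathbb P^2}(-b)$. The surface $Y_0$ is given by $w^2=G$. The surface $X_0$ is obtained by extracting the square root of an element of
$$
H^0(Y_0,\mathcal O(2a))=S_{2a}\oplus wS_{2a-b}.
$$
These are equations (1). ∎

## References

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

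[CF] F. Catanese, P. Frediani, *Real hyperelliptic surfaces and the orbifold fundamental group*, J. Inst. Math. Jussieu **2** (2003).

[CW] F. Catanese, B. Wajnryb, *Diffeomorphism of simply connected algebraic surfaces*, J. Differential Geom. **76** (2007).

[DIK] A. Degtyarev, I. Itenberg, V. Kharlamov, *Real Enriques Surfaces*, Lecture Notes in Math. **1746**, Springer, 2000.

[DK] A. Degtyarev, V. Kharlamov, *Real rational surfaces are quasi-simple*, J. Reine Angew. Math. **551** (2002).

[G] D. Gieseker, *Global moduli for surfaces of general type*, Invent. Math. **43** (1977).

[H] H. Hamm, *Lokale topologische Eigenschaften komplexer Räume*, Math. Ann. **191** (1971).

[Kh] V. Kharlamov, *Overview of topological properties of real algebraic surfaces*, arXiv:math/0502127.

[KK] V. Kharlamov, Vik. Kulikov, *Surfaces with DIF ≠ DEF real structures*, Izv. Math. **70** (2006); arXiv:math/0507059.

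[KO] S. Kobayashi, T. Ochiai, *Characterizations of complex projective spaces and hyperquadrics*, J. Math. Kyoto Univ. **13** (1973).

[M1] M. Manetti, *Iterated double covers and connected components of moduli spaces*, Topology **36** (1997).

[M2] M. Manetti, *On the moduli space of diffeomorphic algebraic surfaces*, Invent. Math. **143** (2001).

[OK] S. Orevkov, V. Kharlamov, *Asymptotic growth of the number of classes of real plane algebraic curves as the degree grows*, J. Math. Sci. **113** (2003).

[V] O. Viro, *Real plane algebraic curves: constructions with controlled topology*, Leningrad Math. J. **1** (1990).

[W] J.-Y. Welschinger, *Real structures on minimal ruled surfaces*, Comment. Math. Helv. **78** (2003).
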